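\documentclass[11pt]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
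\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Universality and Stabilization for Hilbert Schemes of Symmetric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant Hilbert scheme $\Hilb^{S_n}_\rho(\CC^n)$ parametrizes the $S_n$-stable ideals of $\CC[x_1,\ldots,x_n]$ whose quotient is a given representation $\rho$. We prove that for every projective scheme $X$ over $\QQ$, one of these Hilbert schemes is isomorphic to $X\times\CC$. More generally, for every projective family $(X_t)$ over $\QQ(t)$ we obtain $\Hilb^{S_n}_{\rho[n]}(\CC^n)\cong X_n\times\CC$ for all large $n$, where the partitions in $\rho[n]$ depend on $n$ only through their first rows. This answers the stabilization question of Debus and Kretschmer in the negative. Conversely, the Hilbert schemes of any such sequence $\rho[n]$ are fibers of a single algebraic family, so their homeomorphism type does stabilize. The main tools are operators that move one box of a Young diagram, and line bundles on the Springer resolution.
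\end{abstract}

\maketitle

\section{Introduction}

An ideal of $P=\CC[x_1,\ldots,x_n]$ is called symmetric if the symmetric group $S_n$ maps it to itself. The Tanisaki ideals \cite{BG,GP} and the Specht ideals \cite{MRV,MOY} are the best known examples. The symmetric ideals whose quotient is a fixed finite-dimensional representation $\rho$ form a scheme $\HH_\rho=\Hilb^{S_n}_\rho(\CC^n)$, an invariant Hilbert scheme in the sense of \cite{AB,Bri}. Debus and Kretschmer \cite{DK} began the study of its global geometry. They showed that $\HH_\rho$ is connected if $\rho$ is a permutation module $M^\lambda$, and that it is irreducible or empty if $\dim\rho\le 2n$. They also observed that their results hardly depend on $n$. This led them to ask whether the isomorphism class of $\HH_\rho$ becomes constant when one keeps lengthening the first row of every partition in $\rho$ \cite[Question~5.4]{DK}. Sequences $\rho[n]$ obtained in this way are the basic objects of representation stability \cite{CEF}, and we call them \emph{stable sequences}.

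The goal of this article is to determine which geometry can occur in $\HH_\rho$, and how it can vary with $n$. Translation along the diagonal of $\CC^n$ acts freely on $\HH_\rho$, so it is natural to consider also the Hilbert scheme $\HH^0_\rho=\Hilb^{S_n}_\rho(\CC^{n-1})$ of the reflection representation. Our main result, Theorem~\ref{thm:main}, starts from an arbitrary projective family $(X_t)$ over an open subset of $\AA^1_\QQ$. It produces a stable sequence such that
\[
\HH^0_{\rho[n]}\cong X_n\qquad\text{and}\qquad \HH_{\rho[n]}\cong X_n\times\CC\qquad\text{for all large } n.
\]
These are isomorphisms of schemes, and they describe the entire Hilbert scheme. In particular, a complex projective scheme is of the form $\HH^0_\rho$ if and only if it can be defined over $\QQ$ (Corollary~\ref{cor:all}). Taking a family of elliptic curves, we find a stable sequence whose Hilbert schemes are smooth, irreducible and pairwise non-birational (Corollary~\ref{cor:elliptic}). So the answer to the stabilization question is no.

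In the other direction, the dependence on $n$ is always algebraic. For every stable sequence, the schemes $\HH_{\rho[n]}$ with $n$ large are the integer fibers of one family over the affine line (Theorem~\ref{thm:interpolation}). Their homeomorphism type, dimension and number of components therefore stabilize (Corollary~\ref{cor:topological}). The two theorems together characterize the sequences of projective schemes that arise from symmetric ideals. If only the trivial and the standard representation occur in $\rho[n]$, then even the isomorphism class is constant (Proposition~\ref{prop:depthone}). This explains the pattern seen in \cite{DK}.

Universality theorems for moduli spaces go back to Mn\"ev \cite{Mn} and Vakil \cite{Va}. For Hilbert schemes of points, Erman \cite{Er} realized all singularity types on Hilbert function strata, and Jelisiejew \cite{Je} realized them up to retraction on the Hilbert scheme itself. These are local statements. The closest global statement is Reineke's theorem that every projective variety is a quiver Grassmannian \cite{Re}, and our Lemma~\ref{lem:incidence} is a variant of his construction. For a quiver Grassmannian one is free to choose the algebra and the module. Here both are fixed by $n$, and only a list of multiplicities is at our disposal. All coefficients of the equations of $X_n$, and the number $n$ itself, have to be recovered from that list.

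We do this in the dual of $P$, using only products of a Specht polynomial with a linear form. Moving one box of a Young diagram acts on these linear forms by an explicit matrix that depends on the row lengths. The matrices supply enough points of a projective space to carry out von Staudt's constructions, and their failure to commute excludes all unwanted infinitesimal deformations. Flatness of the resulting family comes from Broer's vanishing theorem on the Springer resolution \cite{Bro}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:interpolation} contains the positive results on stabilization. In Section~\ref{sec:modules} we develop the tools just mentioned, and in Section~\ref{sec:universality} we prove the main theorem. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant Hilbert schemes and inverse systems}
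We write $S^\nu$ for the Specht module and $M^\nu$ for the permutation module of a partition $\nu\vdash n$, and $\spe_T$ for the Specht polynomial of a tableau $T$. Let $\mm=(x_1,\ldots,x_n)$ and $p_1=x_1+\cdots+x_n$. A subscript $R$ denotes extension of scalars to a $\CC$-algebra $R$. An $R$-point of $\HH_\rho$ is a symmetric ideal $I\subseteq P_R$ such that $P_R/I$ is locally free of type $\rho$, meaning that its multiplicity modules have the same ranks as those of $\rho$. The closed subscheme $\HH^0_\rho$ is defined by $p_1\in I$. If $S^{(n)}$ occurs once in $\rho$, then $p_1$ acts on $P_R/I$ by an element of $R$, and translation along the diagonal gives
\begin{equation}\label{eq:split}
\HH_\rho\cong\HH^0_\rho\times\CC .
\end{equation}
A \emph{stable sequence} is a sequence $\rho[n]=\bigoplus_{i=1}^w S^{(n-|\mu^i|,\,\mu^i)}$, defined for large $n$, where $\mu^1,\ldots,\mu^w$ are fixed partitions. These are the sequences denoted $\rho(k)$ in \cite{DK}.

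Let $V=\CC[y]$, with basis $v_k=y^{k-1}/(k-1)!$ for $k\ge1$, and let $e=d/dy$, so that $ev_k=v_{k-1}$ and $ev_1=0$. The graded dual of $P$ is
\[
D=V^{\otimes n}=\CC[y_1,\ldots,y_n],
\]
on which $x_k$ acts as $\partial/\partial y_k$. A \emph{submodule} of $D_R$ is always understood to be stable under $P_R$ and $S_n$. For local $R$, the map $I\mapsto I^\perp$ identifies the $R$-points of $\HH_\rho$ that contain a power of $\mm$ with the submodules $N\subseteq D_R$ of type $\rho$ that are direct summands as $R$-modules. We call such an $N$ an $R$-point as well.

The \emph{Garsia--Procesi module} $K_\nu\subseteq D$ is the submodule generated by the Specht polynomials of shape $\nu$. It is the inverse system of the Tanisaki ideal, and $K_\nu\cong M^\nu$ as a representation \cite{BG,GP}.

\subsection{Deligne's category}\label{subsec:deligne}
We use the following facts from \cite{De}; see also \cite{CO}. Deligne's tensor category $\underline{\mathrm{Rep}}(S_t)$ over $\QQ(t)$ is generated by one object, and morphisms between its tensor powers are linear combinations of set partitions. The category is split semisimple, and its simple objects are indexed by all partitions $\mu$. Any finite collection of objects and morphisms can be specialized at $t=n$ for all large $n$, compatibly with composition and tensor products. The generator specializes to $\CC^n$, the simple object $\mu$ specializes to $S^{(n-|\mu|,\mu)}$, and bases of morphism spaces specialize to bases.

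For fixed $d$, the spaces $P_{\le d}$ and $D_{\le d}$ are specializations of objects of this category. Their inclusions, multiplication and contraction are specializations of morphisms. On multiplicity spaces, all these maps are therefore given by matrices of fixed size whose entries are rational functions of $n$ over $\QQ$.

\subsection{Column spaces}\label{subsec:columns}
Let $\alpha_1,\alpha_2,\ldots$ be the simple roots of type $A$, so that adding $\alpha_i$ to a partition moves a box from row $i+1$ to row $i$. Put $\beta_j=\alpha_j+\alpha_{j+1}$. For an integer combination $\gamma$ of simple roots, $\gamma\ge0$ means that all coefficients are non-negative, and the \emph{height} $|\gamma|$ is their sum. Thus $\nu$ dominates $\kappa$, written $\nu\trianglerighteq\kappa$, if and only if $\nu-\kappa\geq0$. We call $\gamma\ge0$ \emph{thin} if it does not involve two adjacent simple roots.

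Let $\ell_j=\ell_j(\nu)=\nu_j-\nu_{j+1}$ be the number of columns of height $j$ in $\nu$, and fix a tableau $T$ of shape $\nu$. Consider the polynomials in $D$ that are alternating in each column of $T$ and invariant under exchanging columns of equal height. They form the space
\[
\TT_\nu=\bigotimes_j\Sym^{\ell_j}\bigl(\textstyle\bigwedge^jV\bigr).
\]
For a submodule $N$ we put $N(\nu)=N\cap\TT_\nu$. This is also the image of $N$ under the equivariant projector onto $\TT_\nu$, so $(N+N')(\nu)=N(\nu)+N'(\nu)$.

Let $\omega_j=v_1\wedge\cdots\wedge v_j$ and $\omega^\nu=\prod_j\omega_j^{\ell_j}$. Up to a scalar, $\omega^\nu$ is the Specht polynomial of $T$. We usually divide by it. An element of $\TT_\nu$ is then a polynomial in the \emph{ratios} $\omega/\omega_j$, where $\omega\neq\omega_j$ runs through the standard basis of $\bigwedge^jV$, and $\omega^\nu$ is written as $1$. The \emph{excess} of a homogeneous element is its degree in $D$ minus the degree of $\omega^\nu$. Excess $0$ is spanned by $1$. Excess $1$ has the basis
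\[
\epsilon_j=\omega_j'/\omega_j\quad(\ell_j>0),\qquad\text{where }\omega'_j=v_1\wedge\cdots\wedge v_{j-1}\wedge v_{j+1}.
\]
We set $u_j=\epsilon_j-\epsilon_{j+1}$. Let $Q_j$ be the highest weight vector of the constituent of $\bigwedge^jV\otimes\bigwedge^{j+1}V$ with columns of heights $j+2$ and $j-1$, divided by $\omega_j\omega_{j+1}$. It has excess $2$, and $\omega^\nu Q_j$ is a highest weight vector of weight $\nu-\beta_j$.

Write $V_\mu$ for the Schur module of shape $\mu$. Schur--Weyl duality gives the following facts.
\begin{enumerate}
\item[(C1)] The space $\TT_\nu$ contains $V_\nu$ once, and this copy contains all elements of excess at most $1$. The other constituents are $V_\mu$ with $\mu\lhd\nu$. The space $N(\nu)$ is the sum of its intersections with the isotypic components, and the $V_\mu$-part vanishes if $S^\mu$ does not occur in $N$. The rank of $N(\nu)$ depends only on the type of $N$, and it is positive if $S^\nu$ occurs in $N$.
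\item[(C2)] If $N\cong M^\kappa$, then $\dim N(\nu)$ is the dimension of the $\kappa$-weight space of $\TT_\nu$. It is $0$ unless $\nu\trianglerighteq\kappa$, and it is at most $1$ if $\nu-\kappa$ is thin. It is at most $3$ if $\nu-\kappa$ equals $\beta_j$, or $\beta_j+\alpha_k$ with $k\ge j+3$.
\end{enumerate}
For the bounds in (C2), note that the weight of every ratio other than the $\epsilon_i$ involves two adjacent simple roots, and that exactly two ratios have weight $-\beta_j$.

\section{Interpolation in $n$}\label{sec:interpolation}

For a scheme $\XX$ over an open subset of $\AA^1_\QQ$, we write $X_n$ for the complexified fiber over the integer $n$. The next result is an instance of the philosophy of complex rank \cite{De,Et}.

\begin{theorem}\label{thm:interpolation}
For every stable sequence there is a quasi-projective scheme $\XX$ over a non-empty open subset of $\AA^1_\QQ$ such that $\HH_{\rho[n]}\cong X_n$ for all large $n$. The same holds for $\HH^0_{\rho[n]}$.
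\end{theorem}

\begin{proof}
Let $w\ge1$ be the number of irreducible summands of $\rho[n]$. For a point $I$ over a field, the images of $P_{\le0},P_{\le1},\ldots$ in $P/I$ are subrepresentations that grow strictly until they fill $P/I$. So $P_{\le w-1}$ maps onto $P/I$. By Nakayama's lemma this holds for all $R$-points. Hence $I$ gives an equivariant surjection $\pi\colon(P_{\le w+1})_R\to Q$ onto a locally free module of type $\rho[n]$ such that
\begin{enumerate}
\item[(i)] the restriction of $\pi$ to $(P_{\le w-1})_R$ is surjective, and
\item[(ii)] $x_k\cdot(\ker\pi\cap (P_{\le w})_R)\subseteq\ker\pi$ for all $k$.
\end{enumerate}
Conversely, (i) and (ii) define operators $x_k$ on $Q$. They commute, as one checks on the image of $P_{\le w-1}$, and they satisfy $f\cdot\pi(1)=\pi(f)$ for $\deg f\le w+1$. So $\pi$ comes from a unique $I$.

The surjections $\pi$ are parametrized by a product of Grassmannians of the multiplicity spaces of $P_{\le w+1}$. Condition (i) is open. Where it holds, $\ker\pi\cap(P_{\le w})_R$ is a subbundle. Condition (ii) is then a closed condition expressed through the maps
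\[
\Hom_{S_n}(S^{\nu'},\CC^n\otimes S^\nu)\otimes\Hom_{S_n}(S^\nu,P_{\le w})\longrightarrow\Hom_{S_n}(S^{\nu'},P_{\le w+1}).
\]
By Subsection~\ref{subsec:deligne}, these data are specializations of vector spaces and linear maps over $\QQ(t)$. Clearing denominators gives $\XX$. For $\HH^0_{\rho[n]}$, add the condition $\pi(p_1)=0$.
\end{proof}

\begin{corollary}\label{cor:topological}
For every stable sequence, the schemes $\HH_{\rho[n]}$ with $n$ large are homeomorphic in the complex topology. They have the same dimension and the same number of irreducible components. Each of the properties of being reduced, normal or smooth holds for all of them or for none.
\end{corollary}

\begin{proof}
A morphism of complex varieties is a locally trivial topological fibration over a dense Zariski open subset of the target \cite[Corollaire~5.1]{Ve}. The remaining invariants of the geometric fibers are constructible \cite[\S9]{EGA}, hence constant outside finitely many points of the line.
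\end{proof}

The following case covers all rows of \cite[Table~1]{DK} in which $n$ is arbitrary.

\begin{proposition}\label{prop:depthone}
For $\rho[n]=aS^{(n)}\oplus bS^{(n-1,1)}$, the scheme $\HH_{\rho[n]}$ is independent of $n\ge4$.
\end{proposition}

\begin{proof}
All ideals in question contain the Specht ideal of shape $(n-2,2)$. By \cite{MRV,MOY}, this is the vanishing ideal of the $n$ planes on which $n-1$ coordinates agree. Parametrize the $k$-th plane by $x_i=z+y(\delta_{ik}-1/n)$. The coordinate ring of the union is the subalgebra of $\CC[z,y]\otimes\CC^n$ generated by $z$ and $yW$. Here $\CC^n$ has componentwise multiplication, and $W\subseteq\CC^n$ is the standard representation. Since $W\cdot W=\CC^n$, this subalgebra is
\[
\CC[z,y^2,y^3]\ \oplus\ y\CC[z,y]\otimes W.
\]
Over any base ring, its symmetric ideals are the submodules $I_0\oplus (I_1\otimes W)$ such that $I_0$ and $I_1$ are stable under $z$, $yI_0\subseteq I_1$ and $yI_1\subseteq I_0\cap I_1$. The type of the quotient prescribes the coranks $a$ and $b$. None of this involves $n$.
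\end{proof}

\section{Transport and Garsia--Procesi Modules}\label{sec:modules}

In this section $\nu$ has $m$ rows, and $\ell_1,\ldots,\ell_m$ are positive.

\subsection{Moving a box}
For $1\le i\le m-1$ define $\phi\colon\bigwedge^{i-1}V\otimes\bigwedge^{i+1}V\to\Sym^2\bigwedge^iV$ by
\[
\phi(\omega,\,w_1\wedge\cdots\wedge w_{i+1})=\sum_{k=1}^{i+1}(-1)^{i+1-k}\,(\omega\wedge ew_k)\cdot(w_1\wedge\cdots\wedge\widehat{w_k}\wedge\cdots\wedge w_{i+1}).
\]
The \emph{transport} along $\alpha_i$ is the operator
\[
\tau_i=\frac{1}{\ell_{i-1}\ell_{i+1}}\sum_{\omega,\tilde\omega}\phi(\omega,\tilde\omega)\,\frac{\partial}{\partial\omega}\frac{\partial}{\partial\tilde\omega}\ \colon\ \TT_\nu\longrightarrow\TT_{\nu+\alpha_i},
\]
where $\omega$ and $\tilde\omega$ run through the standard bases of $\bigwedge^{i-1}V$ and $\bigwedge^{i+1}V$. For $i=1$ we take $\omega=1$ and omit everything that refers to $\ell_0$ or $\partial/\partial\omega$. We also write $\tau_{\alpha_i}$ for $\tau_i$.

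\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item[(a)] For every submodule $N$ we have $\tau_iN(\nu)\subseteq N(\nu+\alpha_i)$.
\item[(b)] The transport preserves the excess. It fixes every polynomial in ratios from heights other than $i\pm1$, and
\[
\tau_i\epsilon_j=\epsilon_j+\frac{\epsilon_i-\epsilon_j}{\ell_j}\qquad\text{for }j=i\pm1.
\]
\item[(c)] The transport is injective in excess less than $\min(\ell_{i-1},\ell_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a non-zero scalar, $\tau_i$ applies $x_k$ for an entry $k$ of a column of height $i+1$, moves $k$ to a column of height $i-1$, and projects to $\TT_{\nu+\alpha_i}$. This proves (a). Part (b) follows from
\[
\phi(\omega_{i-1},\omega_{i+1})=\omega_i^2,\qquad \phi(\omega'_{i-1},\omega_{i+1})=\phi(\omega_{i-1},\omega'_{i+1})=\omega_i\omega_i',
\]
and from the fact that $\phi$ lowers the degree by one. For (c), grade $\TT_\nu$ by the excess of the factor $\Sym^{\ell_i}\bigwedge^iV$. The summand of $\tau_i$ with $(\omega,\tilde\omega)=(\omega_{i-1},\omega_{i+1})$ preserves this grading, and all other summands raise it. In the given range every monomial is divisible by $\omega_{i-1}\omega_{i+1}$, so the first summand is injective.
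\end{proof}

In particular $\tau_i1=1$, so $K_{\nu+\alpha_i}\subseteq K_\nu$.

\begin{lemma}\label{lem:generate}
Let $U$ be an $R$-submodule of $\langle\epsilon_1,\ldots,\epsilon_m\rangle_R$, and let $N\subseteq D_R$ be generated by $R\oplus U\subseteq(\TT_\nu)_R$. Then $N(\mu)=0$ unless $\mu\trianglerighteq\nu$. If $\mu-\nu$ is thin and $\tau$ is a composition of transports from $\nu$ to $\mu$, then $N(\mu)=R\oplus\tau U$.
\end{lemma}

\begin{proof}
In the completion of $\TT_\nu$ consider
\[
F(a)=\prod_{j=1}^m\left(\frac{\exp(a_1y)\wedge\cdots\wedge \exp(a_jy)}{\prod_{k<l\le j}(a_l-a_k)}\right)^{\ell_j}=\omega^\nu\Bigl(1+\sum_{j=1}^m\ell_j(a_1+\cdots+a_j)\epsilon_j+\cdots\Bigr).
\]
Its term of excess $k$ is a homogeneous polynomial of degree $k$ in $a\in\CC^m$. The linear term takes every value in $\langle\epsilon_1,\ldots,\epsilon_m\rangle$. If the $a_j$ are distinct, $F(a)$ lies in the span of the exponentials of an $S_n$-orbit of type $\nu$. This span is a submodule of the completion of $D$ and is isomorphic to $M^\nu$.

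Let $\xi$ be an element of $P\rtimes S_n$ followed by the projector onto $\TT_\mu$. If $\mu$ does not dominate $\nu$, then $\xi F(a)=0$ by (C2). If $\mu-\nu$ is thin, then (C2) gives $\xi F(a)=c(a)\,\tau F(a)$. Here $c(a)$ is the coefficient of $\omega^\mu$ in $\xi F(a)$, hence a polynomial, and the identity holds for all $a$. Comparing terms of degree $0$ and $1$ in $a$ gives $\xi(1)\in\CC$ and $\xi(w)\in c(0)\tau w+\CC$ for all $w$ of excess $1$. Thus $N(\mu)\subseteq R\oplus\tau U$. The other inclusion is Lemma~\ref{lem:transport}(a).
\end{proof}

The next two lemmas bound the excess in an unknown submodule.

\begin{lemma}\label{lem:bound}
Let $N\subseteq D$ be a graded submodule killed by all $x_k^b$, and suppose $r=\dim N(\nu)>0$. Then $1\in N(\nu)$, and all elements of $N(\nu)$ have excess less than $mbr$.
\end{lemma}

\begin{proof}
Let $I$ be the annihilator of $N$. Let $\Sigma\subseteq P$ be the ring of polynomials that are symmetric in each column of $T$ and invariant under exchanging columns of equal height. The dual of $\TT_\nu$ is $\spe_T\cdot\Sigma$. So $N(\nu)$ is dual to the graded algebra $\overline\Sigma=\Sigma/(\Sigma\cap(I:\spe_T))$, with excess corresponding to degree. In particular $1\in N(\nu)$.

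The ring $\Sigma$ is generated by the sums $\sum_Cf(x_C)$, where $C$ runs through the columns of a given height and $f$ is a homogeneous symmetric polynomial. Such a sum lies in $I$ if $\deg f\ge mb$. So $\overline\Sigma$ has dimension $r$ and is generated in degrees less than $mb$. A non-zero product of generators of positive degree has fewer than $r$ factors, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $R=\CC[\zeta]/(\zeta^2)$, and let $N$ be an $R$-point of $\HH_\rho$ whose closed fiber is graded. Suppose that $S^\nu$ occurs once in $\rho$ and that no $S^\mu$ with $\mu\lhd\nu$ occurs. Then $N(\nu)=R\cdot(1+\zeta w)$ for some $w$ of excess $1$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $N$. The part of $P_R/I$ that is alternating in the columns of $T$ is free of rank one, generated by $\spe_T$. Polynomials that are symmetric in each column act on it through a homomorphism $\chi$ to $R$. On polynomials of positive degree, $\chi$ takes values in $\zeta\CC$.

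For a column $C$ put $f_C(z)=\prod_{k\in C}(z-x_k)$. Let $C'$ be another column with $|C'|\le|C|$. By Lagrange interpolation, the remainder of $f_C$ modulo $f_{C'}$, multiplied by $\spe_T$, equals
\[
\sum_{k\in C'}\pm\,\spe_{T_k}\prod_{l\in C'\setminus\{k\}}(z-x_l),
\]
where $T_k$ arises from $T$ by moving $k$ from $C'$ to $C$. The shape of $T_k$ is strictly dominated by $\nu$, so $\spe_{T_k}\in I$. Hence $\chi(f_{C'})$ divides $\chi(f_C)$. All heights $1,\ldots,m$ occur, so $\chi(f_C)=\prod_{j\le|C|}(z-a_j)$ for certain $a_j\in\zeta\CC$. Therefore $\chi$ vanishes in degrees at least $2$. Dually, $N(\nu)$ has excess at most $1$. Its closed fiber is spanned by $1$, by Lemma~\ref{lem:bound}.
\end{proof}

\subsection{An exactness criterion}
Let $V_m=\langle v_1,\ldots,v_m\rangle$. Let $B\subseteq\mathrm{GL}(V_m)$ be the upper triangular subgroup and $\nn$ the space of strictly upper triangular matrices. The orbit of $e\in\nn$ under $B$ is dense. In $A=\CC[\nn]$, let $s_i$ and $z_j$ be the coordinates in positions $(i,i+1)$ and $(j,j+2)$. Each $s_i$ is a $B$-eigenvector of weight $-\alpha_i$. For $\gamma\ge0$ let $s^\gamma$ be the corresponding monomial in the $s_i$, and put
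\[
\fs=(s_1,\ldots,s_{m-1}),\qquad \EE_\gamma=s^\gamma A/s^\gamma\fs .
\]

Fix a partition $\lambda\vdash n$ with $m$ rows. For a $B$-equivariant $A$-module $\EE$ let
\[
\Psi(\EE)=(\EE\otimes V_m^{\otimes n}\otimes\CC_{-\lambda})^B .
\]
This is a module over $P\rtimes S_n$, where $x_k$ acts by the generic matrix of $\nn$ on the $k$-th tensor factor. The functor $\Psi$ is left exact. We call $\EE$ \emph{acyclic} if the higher rational cohomology of $B$ with values in $\EE\otimes V_m^{\otimes n}\otimes\CC_{-\lambda}$ vanishes. Evaluation at $e$ is an injective homomorphism $\Psi(A)\to D$. In this way we regard $\Psi(J)$ as a submodule of $D$ for every $B$-stable ideal $J$.

This construction is modelled on work of Brylinski \cite{Bry}. Similar functors occur in \cite{AS}, and the link between such line bundles and graded $S_n$-modules is also a theme of \cite{Ch}. We use the following theorem \cite[Theorem~2.4]{Bro}, together with the multiplicity formula that it implies \cite{Bry,Bro}. For a dominant weight $\kappa$, the line bundle of weight $\kappa$ on $\mathrm{GL}(V_m)\times_B\nn$ has no higher cohomology. Its space of sections contains the dual of the irreducible module of highest weight $\mu$ with multiplicity the Kostka number $K_{\mu\kappa}$.

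\begin{proposition}\label{prop:psi}
Suppose that $\lambda+\gamma$ is a partition whenever the coefficients of $\gamma$ lie in $[0,H]$.
\begin{enumerate}
\item[(a)] An ideal generated by monomials $s^\gamma$ with coefficients at most $H$ is acyclic. Its image under $\Psi$ is the sum of the corresponding $K_{\lambda+\gamma}$.
\item[(b)] If the coefficients of $\gamma$ are less than $H$, then $\EE_\gamma$ is acyclic and $K_{\lambda+\gamma}\to\Psi(\EE_\gamma)$ is surjective. The class of $\Psi(\EE_\gamma)$ is $\sum_S(-1)^{|S|}[M^{\lambda+\gamma+\sum S}]$, where $S$ runs through the subsets of $\{\alpha_1,\ldots,\alpha_{m-1}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The theorem just quoted, for $\kappa=\lambda+\gamma$, shows that $s^\gamma A$ is acyclic and that $\Psi(s^\gamma A)\cong M^{\lambda+\gamma}$. This module contains $s^\gamma\omega^{\lambda+\gamma}$, whose value at $e$ is $\omega^{\lambda+\gamma}$. So it contains $K_{\lambda+\gamma}$, and equality follows by dimension. Now apply $\Psi$ to the Taylor resolution for (a) and to the Koszul resolution for (b). Both are finite equivariant resolutions by sums of modules $s^\gamma A$.
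\end{proof}

For $u=\sum_jb_ju_j$ put $\tilde u=\sum_jb_jz_j/(s_js_{j+1})$.

\begin{lemma}\label{lem:match}
Let $\nu=\lambda+\gamma$, and assume that each $\ell_i(\nu)$ is at least the coefficient of $\alpha_i$ in $\gamma$. Let $J\subseteq A_R$ be a $B$-stable ideal containing $s^\gamma\tilde u$. Then there is a unique $F\in\Psi(J)$ with values in $V_\nu\subseteq\TT_\nu$ whose coefficient of $\omega^\nu$ is $s^\gamma\tilde u$. It satisfies $F(e)=\omega^\nu u$.
\end{lemma}

\begin{proof}
Let $E_{ij}$ be the matrix units, and here take $V_\nu$ to be the Schur module of $V_m$. Its dual is generated over $U(\nn)$ by the lowest weight vector, subject only to the relations $E_{i,i+1}^{\ell_i+1}=0$ \cite{PRV}. Hence, for any $B$-module $\EE$, an element of $(\EE\otimes V_\nu\otimes\CC_{-\lambda})^B$ is determined by its coefficient of $\omega^\nu$. This coefficient can be any vector of weight $-\gamma$ killed by all $E_{i,i+1}^{\ell_i+1}$. In $J$ the last condition holds for weight reasons, so $F$ exists and is unique.

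Since $f=s^\gamma\tilde u$ is homogeneous of degree $|\gamma|-1$, so is $F$. Equivariance under the diagonal torus then shows that $F(e)$ has excess $1$. The coefficient of $\omega^\nu\epsilon_i$ in $F(e)$ is the coefficient of $\omega^\nu$ in $E_{i,i+1}F(e)$. By equivariance it equals
\[
df_e([E_{i,i+1},e])=df_e(E_{i,i+2}-E_{i-1,i+1})=b_i-b_{i-1}.\qedhere
\]
\end{proof}

\section{Universality}\label{sec:universality}

\begin{theorem}\label{thm:main}
Let $\XX$ be a projective scheme over a non-empty open subset of $\AA^1_\QQ$. There is a stable sequence $\rho[n]$ such that, for all large $n$,
\[
\HH^0_{\rho[n]}\cong X_n\qquad\text{and}\qquad\HH_{\rho[n]}\cong X_n\times\CC .
\]
All ideals in $\HH^0_{\rho[n]}$ are homogeneous.
\end{theorem}

The proof occupies the rest of this section. We first draw the consequences.

\begin{corollary}\label{cor:all}
A complex projective scheme is isomorphic to some $\HH^0_\rho$ if and only if it can be defined over $\QQ$. A sequence of complex projective schemes is eventually of the form $\HH^0_{\rho[n]}$ if and only if it is eventually the sequence of integer fibers of a projective family over an open subset of $\AA^1_\QQ$.
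\end{corollary}

\begin{proof}
Every $\HH^0_\rho$ is defined over $\QQ$, because the Specht modules are. The converse is Theorem~\ref{thm:main} for a constant family. For sequences, combine Theorems~\ref{thm:interpolation} and~\ref{thm:main} with the constructibility of properness \cite[\S9.6]{EGA}.
\end{proof}

In particular, every singularity type over $\QQ$ occurs on some $\HH_\rho$, and $\HH_\rho$ can have any number of connected components; compare \cite[Question~5.1]{DK}.

\begin{corollary}\label{cor:elliptic}
There is a stable sequence for which the $\HH_{\rho[n]}$ with $n$ large are smooth irreducible surfaces, no two of them birational.
\end{corollary}

\begin{proof}
Take the elliptic curves $y^2=x(x-1)(x-n)$. Their $j$-invariants are strictly increasing for $n\geq2$, and $X_n$ is the Albanese variety of any smooth projective model of $X_n\times\CC$.
\end{proof}

If the generic fiber of $\XX$ is empty, then $\rho[n]=S^{(n-1,1)}$ proves the theorem. We assume from now on that it is not empty.

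\subsection{An incidence problem}
After a Veronese embedding, the generic fiber is the subscheme of $\PP(E)$ cut out by a space of quadrics, where $E$ is a vector space over $\QQ(t)$ with basis $f_1,\ldots,f_g$ and $g\ge2$. Put $f_0=f_1+\cdots+f_g$. Define subspaces of $E\otimes E$ by
\[
C_k=E\otimes f_k\quad(0\le k\le g),\qquad C_{g+2}=E\otimes E,
\]
and let $C_{g+1}$ be the space of symmetric tensors killed by the given quadrics. For large $n$ these data specialize to $t=n$.

\begin{lemma}\label{lem:incidence}
The scheme $X_n$ parametrizes the subspaces $\Lambda_0,\ldots,\Lambda_{g+1},W$ of $E\otimes E$ with
\[
\dim\Lambda_k=1,\qquad \dim W=g,\qquad \Lambda_k\subseteq C_k\cap W .
\]
\end{lemma}

\begin{proof}
Over a local ring $R$, write $\Lambda_k=R\cdot w_k\otimes f_k$ for $k\le g$, with $w_k$ unimodular. Then $W=\Lambda_1\oplus\cdots\oplus\Lambda_g$. The inclusion $\Lambda_0\subseteq W$ says that all $w_k$ are unit multiples of $w_0$, so $W=w_0\otimes E_R$. A symmetric tensor in $W$ is a multiple of $w_0\otimes w_0$. Hence $\Lambda_{g+1}$ exists if and only if the quadrics vanish at $w_0$, and it is then unique.
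\end{proof}

\subsection{Labels and arrows}
Put
\[
h=g^2+1\geq5,\qquad Y=\langle u_1,\ldots,u_{h-1}\rangle,\qquad \theta=3(\alpha_1+\cdots+\alpha_h),\qquad H=3h+3 .
\]
The partition $\lambda\vdash n$ will have $m$ rows and is defined by
\[
\ell_2(\lambda+\theta)=\cdots=\ell_m(\lambda+\theta)=L,\qquad \ell_1(\lambda+\theta)=\ell:=n-cL,\qquad c=2+3+\cdots+m .
\]
The integers $m$ and $L$ are chosen below, independently of $n$. For the moment we treat $\ell$ and $L$ as indeterminates and put $t=\ell+cL$.

Consider the following vectors of $Y$. In each case the transports are composed so as to end at $\lambda+\theta$, and the values come from Lemma~\ref{lem:transport}(b):
\begin{equation}\label{eq:frame}
\begin{aligned}
&u_j\quad(1\le j\le h-1), &\qquad \tau_ju_{j+1}&=u_{j+1}+\tfrac1{L+1}u_j\quad(1\le j\le h-2),\\
&\tau_1\tau_1u_2=u_2+\tfrac2{L+2}u_1, &\tau_2\tau_1u_2&=\tfrac L{L+1}u_2+\tfrac{\ell}{(\ell+1)(L-1)}u_1 .
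\end{aligned}
\end{equation}
In the basis $b_j=(L+1)^ju_j$ they span the lines $\langle b_j\rangle$ and $\langle b_j+b_{j+1}\rangle$, and the two lines $\langle b_2+zb_1\rangle$ with
\[
z=\frac{2(L+1)}{L+2}\qquad\text{and}\qquad z=\frac{(L+1)^2\,\ell}{L(L-1)(\ell+1)} .
\]
These two values generate the field $\QQ(\ell,L)$.

We recall von Staudt's constructions \cite[Chapter~VI]{VY}, which apply since $\dim Y\ge3$. In the presence of the lines $\langle b_j\rangle$ and $\langle b_j+b_{j+1}\rangle$, each field operation on the coordinate $z$ of $\langle b_2+zb_1\rangle$ is realized by a bounded number of sums and intersections of two subspaces. Moreover, every subspace whose coordinates can be constructed can itself be constructed.

Identify $E\otimes E$ with $Y$ by sending the standard basis to $b_1,\ldots,b_{h-1}$. Then $C_0,\ldots,C_{g+2}$ are obtained from the lines \eqref{eq:frame} by finitely many sums and intersections. Only the construction of the integer $c$ depends on $m$, so $O(\log m)$ steps suffice.

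We record this construction in a finite set of \emph{labels}. Each label $p$ has a \emph{level} $\theta_p\le\theta$ and a subspace $U_p\subseteq Y$. Some pairs of labels are \emph{linked} by an arrow $p\to q$. For a \emph{plain} arrow, $\theta_p=\theta_q$ and $U_p\subseteq U_q$. For a \emph{twisted} arrow, $\theta_q=\theta_p+\alpha_i$ and $U_q=\tau_iU_p$, where the transport starts at $\lambda+\theta_p$.
\begin{enumerate}
\item[(L1)] Each vector in \eqref{eq:frame} arises from some $u_j$ by at most two transports. For it we take a label $q$, called a \emph{seed}, with $U_q=\langle u_j\rangle$ and the level at which the transports start. We add a label $p$ with the same level and subspace, and a plain arrow $p\to q$. Starting from $p$, we add one new label and one twisted arrow for each transport. The last label has level $\theta$ and represents the given line.
\item[(L2)] For each sum or intersection we add a label of level $\theta$. It has plain arrows from the two summands, or plain arrows to the two subspaces being intersected.
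\item[(L3)] We add \emph{constant} labels $C_0,\ldots,C_{g+2}$ of level $\theta$. Each receives a plain arrow from the label that represents the same subspace in the construction.
\item[(L4)] We add \emph{variable} labels $\Lambda_0,\ldots,\Lambda_{g+1},W$ of level $\theta$, with plain arrows $\Lambda_k\to C_k$, $\Lambda_k\to W$ and $W\to C_{g+2}$. Their subspaces depend on a point of $X_n$ as in Lemma~\ref{lem:incidence}.
\end{enumerate}
The labels in (L1) and (L2) are \emph{auxiliary}, and those in (L3) and (L4) are \emph{principal}. A seed occurs in only one arrow, as its target. No variable label is linked to an auxiliary one.

There are $O(\log m)$ labels. So we can fix $m$ and assign distinct roots
\[
d_p\in\{\alpha_{h+2},\ldots,\alpha_{m-2}\}
\]
to the labels. Put $d_*=\alpha_{m-1}$ and $\gamma_p=\theta_p+d_p$. Adding $d_p$ does not change $\ell_1,\ldots,\ell_h$, so it does not affect \eqref{eq:frame}. By Lemma~\ref{lem:transport}(b), the transport along $d_p$ fixes pointwise the space
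\[
\widehat Y=\CC\oplus Y\oplus\langle Q_1,\ldots,Q_{h-1}\rangle .
\]

The finitely many sums and intersections specialize correctly outside a curve in the $(\ell,L)$-plane. Fix an integer $L$ such that the corresponding line is not a component of this curve. Take it so large that, for all large $n$,
\begin{equation}\label{eq:large}
\ell_j(\lambda+\gamma)>4m^2h\quad\text{for }1\le j\le m\text{ and all }\gamma\text{ with coefficients in }[0,H+1].
\end{equation}
From now on $n$ is large, and all data are specialized to $t=n$.

\subsection{The family}
A \emph{vertex} is a combination $\gamma\ge0$ of $\alpha_1,\ldots,\alpha_{m-1}$. We write $N(\gamma)$ for $N(\lambda+\gamma)$. The following vertices are \emph{marked}:
\begin{enumerate}
\item[(G1)] $\gamma_p-\beta_j$, for each seed $p$ with $U_p=\langle u_j\rangle$;
\item[(G2)] $\gamma+d_p$, for each principal $p$ and each $\gamma$ of height $3h-1$ involving only $\alpha_1,\ldots,\alpha_h$;
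\item[(G3)] $\theta/3+d_p+d_q$, for each pair of distinct labels that are not linked;
\item[(G4)] all vertices of height $H$.
\end{enumerate}
Let $R$ be local and $x\in X_n(R)$. We define $N_x\subseteq D_R$ to be the submodule generated by $\omega^{\lambda+\kappa}$ for all marked $\kappa$, and by $\omega^{\lambda+\gamma_p}(R\oplus U_p)$ for all labels $p$ that are not seeds. The vertices occurring here are the \emph{generating vertices}. A generating vertex is \emph{minimal} if it lies above no other one. Those in (G1) and (G2) are minimal. Generating vertices other than (G4) do not involve $d_*$ and have height at least $7$.

By Lemma~\ref{lem:generate} and (C1), $S^\mu$ can occur in $N_x$ only if $\mu$ dominates $\lambda+\kappa$ for some generating vertex $\kappa$. Put $\widehat U_p=R\oplus U_p$ if $p$ is not a seed, and $\widehat U_p=\langle1,u_j,Q_j\rangle_R$ for a seed with $U_p=\langle u_j\rangle$.

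\begin{lemma}\label{lem:ranks}
We have $N_x(\gamma_p)=\widehat U_p$ for every label $p$, and $N_x(\gamma_q+d_p)=\widehat U_q$ for every arrow $p\to q$.
\end{lemma}

\begin{proof}
These vertices have height less than $H$. The only generating vertices below them are those of type (G1), (G2) or $\gamma_p,\gamma_q$ attached to the labels involved. For $\gamma_p$, $\gamma_q$ and (G2), the difference to the given vertex is thin. By Lemma~\ref{lem:generate} they contribute, respectively, $R\oplus U_p$ or its transport, $R\oplus U_q$, and $R$. At $\gamma_q+d_p$ all of these lie in $\widehat U_q$, by the definition of an arrow.

It remains to consider a seed $q$ and $\kappa=\gamma_q-\beta_j$. At $\gamma_q$ and at $\gamma_q+d_p$, the module $K_{\lambda+\kappa}=\Psi(s^\kappa A)$ contains $1$, and it contains $u_j$ by Lemma~\ref{lem:match}. It also contains $Q_j$, which is a combination of Specht polynomials of shape $\lambda+\kappa$ or $\lambda+\kappa+d_p$. By (C2) it contains nothing more.
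\end{proof}

\begin{proposition}\label{prop:flat}
There is a stable sequence $\rho[n]$, containing $S^{(n)}$ once, such that $N_x$ is a graded $R$-point of $\HH^0_{\rho[n]}$ for every $x\in X_n(R)$.
\end{proposition}

\begin{proof}
Let $\jj\subseteq A$ be generated by the $s^\kappa$ with $\kappa$ of type (G2), (G3) or (G4), and put
\[
J=\jj_R+\sum_{p\text{ principal}}A_R\cdot s^{\gamma_p}\widetilde U_p .
\]
For $j\le h-1$ we have $s^{\gamma_p}\tilde u_j=s^{\theta-\beta_j+d_p}z_j$. By (G2), the product of $s^{\theta-\beta_j+d_p}$ with any of $s_1,\ldots,s_h$ lies in $\jj$. The group $B$ maps $z_j$ into $\langle z_j,s_j,s_{j+1}\rangle$. So modulo $\jj$, all elements of $s^{\gamma_p}\widetilde U_p$ are $B$-eigenvectors of weight $-\gamma_p$, and $J$ is $B$-stable.

\emph{Step 1: the structure of $J/\jj_R$.} Let $\sigma\ge0$ involve only $\alpha_{h+1},\ldots,\alpha_{m-1}$, with $\sigma\ge d_p$ for some principal $p$. Call $\sigma$ \emph{admissible} if $|\sigma|\le4$ and the labels $q$ with $d_q\le\sigma$ are pairwise linked. For every $j\le h-1$, the monomial $s^{\theta-\beta_j+\sigma}$ lies outside $\jj$ exactly when $\sigma$ is admissible. In this case the subspaces $U_p$ with $p$ principal and $d_p\le\sigma$ are nested. Let $U_\sigma$ be the largest of them. If $A'$ is the polynomial ring in the coordinates other than the $s_i$, then
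\[
J/\jj_R=\bigoplus_{\sigma\text{ admissible}}A'\cdot s^{\theta+\sigma}\widetilde U_\sigma .
\]
The monomials $s^{\theta-\beta_j+\sigma}$ are distinct, so the summand for $\sigma$ is isomorphic to $A'\otimes U_\sigma$. Filtering by $|\sigma|$ gives a finite filtration by equivariant submodules. Its graded pieces are direct sums of the modules $\EE_{\theta+\sigma}\otimes U_\sigma$. These are acyclic by Proposition~\ref{prop:psi}.

\emph{Step 2: generators of $\Psi(J)$.} The map $\bigoplus_ps^{\gamma_p}A\otimes U_p\to J/\jj_R$ sends $s^{\theta+\sigma}A\otimes U_\sigma$ into the relevant step of the filtration and onto $\EE_{\theta+\sigma}\otimes U_\sigma$. By Proposition~\ref{prop:psi}(b), the induced map
\[
\bigoplus_pK_{\lambda+\gamma_p}\otimes U_p\longrightarrow\Psi(J/\jj_R)=\Psi(J)/\Psi(\jj)_R
\]
is surjective. It sends $\omega^{\lambda+\gamma_p}\otimes u$ to the class of the element $F$ of Lemma~\ref{lem:match}, since both have the same coefficient of $\omega^{\lambda+\gamma_p}$. Together with Proposition~\ref{prop:psi}(a), this gives
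\[
N_x=\Psi(J)+N^{\mathrm{aux}}_R\subseteq (K_\lambda)_R,
\]
where $N^{\mathrm{aux}}\subseteq D$ is generated by (G1) and the generators at the auxiliary $\gamma_p$.

\emph{Step 3: flatness.} Let $\cc\subseteq A$ be generated by the $s^{d_q}$ with $q$ auxiliary. By Lemma~\ref{lem:match}, $N^{\mathrm{aux}}\subseteq\Psi(\cc)$. The ideal $J\cap\cc_R$ is an extension of the summands of Step~1 in which $\sigma$ involves an auxiliary label by $(\jj\cap\cc)_R$. It is therefore acyclic. No variable label occurs in these summands, so it is the extension of an ideal of $A$ that does not depend on $x$. Hence
\[
N_x\cap\Psi(\cc)_R=\Psi(J\cap\cc_R)+N^{\mathrm{aux}}_R
\]
is extended from a fixed subspace of $\Psi(\cc)$.

The image of $N_x$ in $\Psi(A/\cc)_R=(K_\lambda/\Psi(\cc))_R$ is $\Psi(\overline J)$, where $\overline J=J/(J\cap\cc_R)$ is acyclic. Let $\overline J_Y\subseteq A/\cc$ be defined like $\overline J$, with every $U_p$ replaced by $Y$. Then $(\overline J_Y)_R/\overline J$ is filtered by modules $\EE_{\theta+\sigma}\otimes(Y_R/U_\sigma)$. So $\Psi(\overline J_Y)_R/\Psi(\overline J)$ is free over $R$. It follows that $(K_\lambda)_R/N_x$ is free, and $N_x$ is a direct summand.

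\emph{Step 4: the type.} Let $N^0\subseteq D$ be obtained by replacing the variable subspaces by $0$. Steps 1--3 also apply to $N^0$. They show that $[N_x]-[N^0]$ is an integer combination of the classes $[\Psi(\EE_{\theta+\sigma})]$, with coefficients independent of $x$ and $n$. By Proposition~\ref{prop:psi}(b), its multiplicities are eventually independent of $n$.

Each generator of $N^0$ is a Specht polynomial, possibly multiplied by a linear form. It is a polynomial in $y_1+\cdots+y_n$ and in the variables of the columns of height at least $2$. The number of these variables and the degree are fixed, and the coefficients are rational functions of $n$. So $N^0$ is the image of the specialization of one morphism in Deligne's category. By Subsection~\ref{subsec:deligne}, its multiplicities are also eventually independent of $n$. This defines $\rho[n]$.

Finally, $N_x$ is graded and contains the constants. Since it lies in $(K_\lambda)_R$, it is killed by $p_1$ and contains $S^{(n)}$ only once.
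\end{proof}

We abbreviate $\rho=\rho[n]$. The proposition gives a morphism $X_n\to\HH^0_\rho$ into the locus of homogeneous ideals.

\subsection{Recovering the point}
Let $R$ be an Artinian local $\CC$-algebra with residue field $\CC$. We call an $R$-point $N\subseteq D_R$ of $\HH^0_\rho$ \emph{tame} if it satisfies the following two conditions.
\begin{enumerate}
\item[(T1)] If $|\gamma|\le H+1$ and $N(\gamma)$ has rank at most $h$, then $N(\gamma)$ has excess less than $4m^2h$.
\item[(T2)] $1\in N(\kappa)$ for every minimal marked vertex $\kappa$.
\end{enumerate}
By (C1), the ranks of the $N(\gamma)$ are the same as for the modules $N_x$. In the situation of (T1), the transports starting at $\gamma$ are split injective on $N(\gamma)$, by \eqref{eq:large} and Lemma~\ref{lem:transport}(c).

\begin{proposition}\label{prop:recover}
Every tame $R$-point is equal to $N_x$ for a unique $x\in X_n(R)$.
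\end{proposition}

\begin{proof}
Write $N_p=N(\gamma_p)$; its rank is at most $h$. Let $p\to q$ be an arrow. Let $\tau$ be the identity if the arrow is plain and the corresponding $\tau_i$ if it is twisted. By Lemma~\ref{lem:ranks}, $N_q$ and $N(\gamma_q+d_p)$ have the same rank. Therefore
\[
\tau_{d_q}\tau N_p\subseteq N(\gamma_q+d_p)=\tau_{d_p}N_q .
\]
The transports $\tau_{d_p}$ and $\tau_{d_q}$ are injective in the range of (T1), and both fix $\widehat Y$. We conclude that
\begin{equation}\label{eq:arrow}
\tau N_p\subseteq N_q\qquad\text{whenever }N_q\subseteq\widehat Y_R\text{ or }N_p\subseteq R\oplus Y_R .
\end{equation}

We show that $N_p=\widehat U_p$ for all non-variable labels, in the order in which they were introduced. Both sides are direct summands of the same rank, so one inclusion is enough. For a seed, $\widehat U_p\subseteq N_p$ follows from (T2) for the vertex (G1) and the proof of Lemma~\ref{lem:ranks}. For the label $p$ linked to a seed, \eqref{eq:arrow} gives $N_p\subseteq\langle1,u_j,Q_j\rangle_R$. The vertex $\gamma_p-\beta_j$ lies above no generating vertex, so $S^{\lambda+\gamma_p-\beta_j}$ does not occur in $\rho$. By (C1), $N_p\subseteq\langle1,u_j\rangle_R$. For targets of twisted arrows, for sums and for constant labels, \eqref{eq:arrow} gives $N_p\supseteq\widehat U_p$. For intersections it gives $N_p\subseteq\widehat U_p$.

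Now let $p$ be variable. It has an arrow to a constant label, so $N_p\subseteq R\oplus Y_R$ by \eqref{eq:arrow}. By (T2) for the vertices (G2), and by transport, $1\in N_p$. Hence $N_p=R\oplus U_p'$ for a direct summand $U'_p\subseteq Y_R$ of the prescribed rank. By \eqref{eq:arrow}, these summands satisfy the inclusions of Lemma~\ref{lem:incidence}. They define a point $x\in X_n(R)$.

Every marked vertex lies above a minimal marked vertex or above some $\gamma_p$. By transport, $N$ contains all generators of $N_x$. The two modules are direct summands of the same rank, so they are equal. Uniqueness of $x$ follows from Lemma~\ref{lem:ranks}.
\end{proof}

\begin{lemma}\label{lem:graded}
Every graded $R$-point of $\HH^0_\rho$ is tame. Its closed fiber is killed by all $x_k^m$.
\end{lemma}

\begin{proof}
Let $I\subseteq P$ be the ideal of the closed fiber. Since $\rho$ embeds in $M^\lambda$, the $S_{n-1}$-invariants of $P/I$ have dimension at most $m$. So $1,x_n,\ldots,x_n^m$ are linearly dependent modulo $I$. As $I$ is homogeneous, $x_n^m\in I$. Lemma~\ref{lem:bound} gives (T1) for the closed fiber, and hence for $N$, whose graded pieces are free. At a minimal marked vertex the rank is one. By the same lemma it is concentrated in excess $0$, which is (T2).
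\end{proof}

\subsection{Infinitesimal deformations}
The group $\CC^*$ acts on $\HH^0_\rho$ by scaling the variables. It remains to exclude inhomogeneous deformations of homogeneous ideals. Here we use that adjacent transports do not commute.

\begin{proposition}\label{prop:tangent}
Let $N$ be a tangent vector to $\HH^0_\rho$ at a homogeneous point $N_0$, and assume that it is an eigenvector for $\CC^*$. Then $N$ is tame as a point over $R=\CC[\zeta]/(\zeta^2)$.
\end{proposition}

\begin{proof}
The tangent vector is a homogeneous homomorphism $\varphi\colon N_0\to D/N_0$. Let $N'\subseteq D$ be the preimage of $\varphi(N_0)$, so that $N\subseteq N'_R$. The module $N'$ is graded and killed by all $x_k^{2m}$, and $\dim N'(\gamma)\le2\dim N_0(\gamma)$. So (T1) follows from Lemma~\ref{lem:bound}.

For (T2), let $Z$ be the graph of all vertices of height at most $H+1$ at which $N$ has rank one, with edges between $\gamma$ and $\gamma+\alpha_i$. Along an edge, the transport maps $N(\gamma)$ bijectively onto $N(\gamma+\alpha_i)$. By Lemma~\ref{lem:generate}, a vertex of height at most $H+1$ belongs to $Z$ if it lies above some generating vertex, and all generating vertices below it are marked and differ from it by a thin element.

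\emph{Step 1: every minimal marked vertex $\kappa$ is connected to $Hd_*$ in $Z$.} Starting at $\kappa$, add $d_*$ until the height is $H$. Then alternately add $d_*$ and subtract another simple root, until $Hd_*$ is reached. Let $\gamma$ be a vertex on this path. A generating vertex of type (G4) below $\gamma$ differs from it by at most one simple root. Any other generating vertex below $\gamma$ does not involve $d_*$, so it lies below $\kappa$ and equals $\kappa$. In that case $\gamma-\kappa$ is a multiple of $d_*$. Hence the path lies in $Z$.

\emph{Step 2: reduction to excess one.} The vertex $\gamma^*=(H-2)d_*+2\alpha_1$ is marked and minimal, so Lemma~\ref{lem:minimal} applies to $\lambda+\gamma^*$. Transports are bijective in excess at most $1$. So at every vertex $\gamma$ of the component of $Hd_*$ we have $N(\gamma)=R\cdot(1+\zeta w_\gamma)$ with $w_\gamma$ of excess $1$, and $w_{\gamma+\alpha_i}=\tau_iw_\gamma$ along edges. By Step~1 it suffices to prove $w_{\gamma^*}=0$.

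Write $w_\gamma=\sum_{j=1}^m\ell_jc_j\epsilon_j$, where $\ell_j=\ell_j(\lambda+\gamma)$. Put $c_0=0$ and $\delta_i=2c_i-c_{i-1}-c_{i+1}$. By Lemma~\ref{lem:transport}(b), the transport $\tau_i$ replaces $c_i$ by $c_i-\delta_i/(\ell_i+2)$ and leaves the other $c_j$ unchanged. Thus it acts by
\begin{equation}\label{eq:delta}
(\delta_i,\delta_{i+1};\,\ell_i,\ell_{i+1})\longmapsto\Bigl(\frac{\ell_i\delta_i}{\ell_i+2},\ \delta_{i+1}+\frac{\delta_i}{\ell_i+2};\ \ell_i+2,\ \ell_{i+1}-1\Bigr).
\end{equation}
The transport $\tau_{i+1}$ acts by the same rule with $i$ and $i+1$ exchanged. For $k\notin[i-1,i+2]$, the transport $\tau_k$ leaves this quadruple unchanged.

\emph{Step 3: two squares.} Fix $1\le i\le m-2$, and choose $k\in\{1,m-1\}$ outside $[i-1,i+2]$. Consider the vertices
\[
\gamma^*-2\alpha_k+a\alpha_i+b\alpha_{i+1}+a'\alpha_k,\qquad a,b,a'\ge0,\quad a+b+a'\in\{2,3\}.
\]
They have height $H$ or $H+1$, and their parts not involving $d_*$ have height at most $5$. So they lie in $Z$, in the component of $\gamma^*$. The quadruple at such a vertex depends only on $(a,b)$. We obtain a quadruple for every $(a,b)$ with $a+b\le3$. Neighbours are related by \eqref{eq:delta} and its mirror image, and $(0,0)$ corresponds to $\gamma^*$.

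Given a quadruple, put $\xi=\delta_i/(\ell_i+2)$ and $\xi'=\delta_{i+1}/(\ell_{i+1}+2)$. Applying $\tau_i$ and then $\tau_{i+1}$, or the same transports in the other order, turns $\delta_i$ into
\[
\ell_i\xi+\xi'+\frac{\xi+\xi'}{\ell_{i+1}+1}\qquad\text{or}\qquad \ell_i\xi+\xi'-\frac{2(\xi+\xi')}{\ell_i+1},
\]
respectively. For $(a,b)=(0,0)$ and $(1,0)$ both routes are available, so $\xi+\xi'=0$ at these two points. If the pair $(\xi,\xi')$ at $(0,0)$ is $(\xi,-\xi)$, then by \eqref{eq:delta} the pair at $(1,0)$ is $\bigl(\ell_i\xi/(\ell_i+4),\,-\xi\bigr)$. Hence $\xi=0$, and $\delta_i=\delta_{i+1}=0$ at $\gamma^*$.

This holds for all $i$, so $c_j=jc_1$ at $\gamma^*$. Finally, $p_1$ kills $N$ and maps each $\epsilon_j$ to $1$. Thus $0=\sum_j\ell_jc_j=nc_1$, and $w_{\gamma^*}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal F\subseteq\HH^0_\rho$ be the fixed point subscheme of $\CC^*$, which parametrizes homogeneous ideals. Proposition~\ref{prop:flat} gives a morphism $X_n\to\mathcal F$ of schemes of finite type. By Lemma~\ref{lem:graded} and Proposition~\ref{prop:recover}, it is bijective on points over all Artinian local $\CC$-algebras with residue field $\CC$. So it is \'etale and bijective, hence an isomorphism.

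By Propositions~\ref{prop:tangent} and~\ref{prop:recover}, the tangent space of $\HH^0_\rho$ at a closed point of $\mathcal F$ is spanned by tangent vectors to $\mathcal F$. So $\CC^*$ acts trivially on it, and therefore on the completed local ring. This shows that $\mathcal F$ is an open subscheme of $\HH^0_\rho$. Its complement is closed and $\CC^*$-stable. If the complement contained an ideal $I$, it would contain the limit $\gr I$, which is homogeneous. Hence $\HH^0_\rho=\mathcal F\cong X_n$. The statement for $\HH_\rho$ follows from \eqref{eq:split}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Small examples}
Define the \emph{depth} of a stable sequence to be the largest of the sizes $|\mu^i|$. By Proposition~\ref{prop:depthone}, the Hilbert schemes stabilize up to isomorphism in depth at most one. The sequences constructed for Theorem~\ref{thm:main} have very large depth, and we have not tried to reduce it.

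\begin{question}
What is the smallest depth in which stabilization up to isomorphism fails? Does Theorem~\ref{thm:main} hold in some fixed depth?
\end{question}

\subsection{The smoothable component}
The ideals in our examples are supported at a single point. So these Hilbert schemes contain no radical ideal, and by \cite[Lemma~3.1]{DK} the representations $\rho[n]$ are not sums of permutation modules. Theorem~\ref{thm:interpolation} applies to such sums, but Theorem~\ref{thm:main} says nothing about them.

\begin{question}
If $\rho[n]$ is a sum of permutation modules, does the closure of the locus of radical ideals in $\HH_{\rho[n]}$ stabilize up to isomorphism?
\end{question}

\end{document}
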